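\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{Exotic symplectomorphisms of infinite order on closed four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct symplectomorphisms of closed symplectic four-manifolds which are topologically isotopic to the identity and have infinite order in the smooth mapping class group. They generate free abelian groups of arbitrarily large rank, and the fundamental group of the manifold can be taken to be infinite cyclic.
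\end{abstract}

\maketitle

\section{Introduction}

A central problem in four-dimensional topology is to measure the difference between smooth and topological isotopy. A diffeomorphism is called \emph{exotic} if it is isotopic to the identity through homeomorphisms but not through diffeomorphisms. Gauge theory for families has produced many such maps, and Konno's survey \cite{Konno} gives an account of the subject.

This note is about exotic diffeomorphisms that preserve a symplectic form. For a closed symplectic 4-manifold $(X,\omega)$, there are natural homomorphisms
\[
\pi_0(\Symp(X,\omega))\longrightarrow \pi_0(\Diff(X))\longrightarrow \pi_0(\Homeo(X)).
\]
An \emph{exotic symplectomorphism} is one that survives the first map and is killed by the composition. We study the following question.

\begin{question}\label{question}
Can an exotic symplectomorphism of a closed symplectic 4-manifold have infinite order in the smooth mapping class group?
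\end{question}

The answer is known to be positive if one gives up either the symplectic form or closedness. Ruberman \cite{Rub98,Rub99} found exotic diffeomorphisms of infinite order on closed 4-manifolds, but these manifolds are connected sums that carry no symplectic form. By work of Konno--Lin--Mukherjee--Mu\~noz-Ech\'aniz \cite{KLMM24} and Kang--Park--Taniguchi \cite{KPT24}, the boundary Dehn twists of many Milnor fibers are exotic and have infinite order relative to the boundary.

On a closed symplectic 4-manifold there is a parity difficulty. Every Seiberg--Witten moduli space has even expected dimension, so a generic one-parameter family has no isolated solutions to count. Baraglia--Konno \cite{BK} nevertheless found exotic diffeomorphisms of minimal complex surfaces. Exotic symplectomorphisms of closed 4-manifolds were then found by Konno--Lin--Mukherjee--Mu\~noz-Ech\'aniz \cite{KLMM25}, and further examples are due to You--Zhang \cite{YZ}. The obstructions in these three papers take values in $\ZZ/2$, so they do not decide whether the squares of the examples are smoothly trivial. See also \cite{KPT26} for exotic diffeomorphisms of $S^4$ and of homotopy $K3$ surfaces, and \cite{KLMM26} for closed aspherical 4-manifolds.

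Our main result answers Question \ref{question} positively.

\begin{theorem}\label{thm: main}
Let $G$ be a finitely presented group, possibly trivial, and let $k\geq 1$. Then there are a closed symplectic 4-manifold $(X,\omega)$ with $\pi_1(X)\cong G*\ZZ$ and a subgroup $\Lambda\cong\ZZ^k$ of $\Symp(X,\omega)$ with the following properties.
\begin{enumerate}
\item Every element of $\Lambda$ is topologically isotopic to the identity.
\item The homomorphism $\Lambda\to\pi_0(\Diff(X))$ is injective.
\end{enumerate}
\end{theorem}

\begin{remark}
To our knowledge, these are the first exotic symplectomorphisms of closed 4-manifolds that are shown to have infinite smooth order. Squared Dehn twists along Lagrangian spheres are smoothly trivial \cite{Seidel}. Hence the subgroup they generate has infinite index in the kernel of $\pi_0(\Symp(X,\omega))\to\pi_0(\Homeo(X))$; compare Donaldson's question on symplectic Torelli groups, discussed in \cite{KLMM24,KLMM25}. Our argument needs $b_1(X)>0$, and it does not settle Question \ref{question} for simply connected manifolds.
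\end{remark}

To prove Theorem \ref{thm: main}, we start from a fiber sum of $T^4$ with other symplectic manifolds and perform Fintushel--Stern knot surgery \cite{FS} along linear tori of different slopes. Each generator of $\Lambda$ carries one of the surgered tori once around a nonseparating 3-torus. The knot is slice, and this makes the motion topologically trivial. As in the examples of McMullen--Taubes \cite{MT} and Smith \cite{Smith}, the manifold has several symplectic forms, which orient the tori in different ways. In our case their Chern classes satisfy linear relations. All of these forms extend over the mapping torus, but the relations fail there. On the other hand, we use Taubes's canonical solution of the Seiberg--Witten equations \cite{Taubes94} to show that such relations must persist on a smoothly trivial mapping torus. The idea of applying Taubes's results to families of symplectic forms goes back to Kronheimer \cite{Kronheimer}.

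\section{Some isotopy criteria in dimension four}

Throughout the paper, cohomology has real coefficients and $S^1=\RR/\ZZ$. In this section $X$ is a closed, connected, oriented 4-manifold. Symplectic forms on $X$ are required to induce its orientation.

We first recall some standard facts about the Seiberg--Witten equations in families (see \cite{LiLiu}). Fix a spin$^c$ structure of expected dimension $d$. Let $\mathcal P$ be the contractible space of pairs $(g,\eta)$, where $g$ is a metric and $\eta$ is an imaginary 2-form. The equations are
\begin{equation}\label{eq: SW}
D_A\phi=0,\qquad F_A^+=q(\phi)+\eta^+.
\end{equation}
Here $A$ is a unitary connection on the determinant line bundle, $\phi$ is a positive spinor, and $q$ is the usual quadratic map. Let $\mathcal M(g,\eta)$ be the space of solutions modulo the full gauge group. Two isomorphisms between spin$^c$ structures differ by a gauge transformation. So isomorphic spin$^c$ structures have \emph{canonically} identified moduli spaces.

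The parameters that admit reducible solutions form a wall of codimension $b^+(X)$ in $\mathcal P$. Let $B$ be a compact oriented manifold. For a generic map $B\to\mathcal P$ that misses the wall, the parametrized moduli space is a compact manifold of dimension $d+\dim B$, whose boundary is the part lying over $\partial B$. A choice of orientation of $H^0(X)\oplus H^1(X)\oplus H^+(X)$ orients this manifold. If the family is already regular over $\partial B$, it need not be perturbed there.

Now let $\omega$ be a symplectic form with a compatible almost complex structure $J$ and associated metric $g$. The canonical spin$^c$ structure has $S^+=\CC\oplus K_J^{-1}$, determinant $K_J^{-1}$, and $d=0$. Let $\phi_0$ be the unit section of the first summand. There is a distinguished connection $A_0$ on $K_J^{-1}$, depending smoothly on $(\omega,J)$, with $D_{A_0}\phi_0=0$. We use the following result, which is what Taubes proves in order to compute the invariant of the canonical class.

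\begin{theorem}[Taubes \cite{Taubes94,Taubes95}]\label{thm: Taubes}
Let $\eta=F^+_{A_0}-r\,q(\phi_0)$. For all sufficiently large $r$, the pair $(A_0,\sqrt r\,\phi_0)$ is the only solution of \eqref{eq: SW} up to gauge, and it is cut out transversely.
\end{theorem}

The lower bound for $r$ depends only on bounds for the geometry of $(\omega,J)$, so one value of $r$ works for a compact family.

\begin{proposition}\label{prop: loops}
Suppose $b^+(X)\geq 3$. Let $\{\omega_t\}_{t\in S^1}$ be a smooth loop of symplectic forms on $X$. Let $c\in H^2(X\times S^1)$ be the first Chern class of the symplectic vector bundle whose fiber at $(p,t)$ is $(T_pX,\omega_t)$. Then $c$ is pulled back from $X$.
\end{proposition}

\begin{proof}
By the K\"unneth formula, it is enough to show that $\langle c,[\gamma\times S^1]\rangle=0$ for every smooth loop $\gamma$ in $X$. For a solution $(A,\phi)$, let $\Hol_\gamma(A)\in U(1)$ be the holonomy of $A$ around $\gamma$. It is unchanged by isomorphisms of spin$^c$ structures, so it defines a continuous function on every parametrized moduli space.

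Choose a smooth loop $J_t$ of $\omega_t$-compatible almost complex structures. The canonical spin$^c$ structures of the $J_t$ are all isomorphic. Their determinant lines form a line bundle $L\to X\times S^1$ with $c_1(L)=c$. Apply Theorem \ref{thm: Taubes} with the same large $r$ for all $t$. This gives a loop $\ell_0:S^1\to\mathcal P$ that misses the wall. Its parametrized moduli space is regular and consists of a single circle
\[
\Gamma=\{[A_{0,t},\sqrt r\,\phi_{0,t}]\mid t\in S^1\}.
\]
The connections $A_{0,t}$ are the restrictions of one connection on $L$. Integrating its curvature over $\gamma\times S^1$ gives
\begin{equation}\label{eq: degree}
\deg\big(\Hol_\gamma:\Gamma\to U(1)\big)=\pm\langle c,[\gamma\times S^1]\rangle .
\end{equation}

Next, let $\ell_1$ be the constant loop at a regular parameter $(g,\eta)$ off the wall. Its parametrized moduli space is $\mathcal M(g,\eta)\times S^1$. This is a finite union of circles, and $\Hol_\gamma$ is constant on each of them.

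Since $\mathcal P$ is contractible, there is a homotopy $S^1\times[0,1]\to\mathcal P$ from $\ell_0$ to $\ell_1$. The wall has codimension at least $3$, so a generic homotopy misses it. Its parametrized moduli space is a compact oriented surface with boundary $\Gamma\sqcup(\mathcal M(g,\eta)\times S^1)$. The function $\Hol_\gamma$ extends over this surface, so its total degree on the boundary is zero. Hence the degree in \eqref{eq: degree} vanishes.
\end{proof}

For an orientation-preserving diffeomorphism $f$ of $X$, consider the mapping torus
\[
M_f=(X\times\RR)/\big((p,t+1)\sim(f(p),t)\big).
\]
A \emph{fiberwise symplectic form} on $M_f$ is a smooth family $\{\omega^t\}_{t\in\RR}$ of symplectic forms on $X$ with $\omega^{t+1}=f^*\omega^t$. It makes the vertical tangent bundle of $M_f\to S^1$ a symplectic vector bundle, and so it has a first Chern class. Let
\[
C(f)\subset H^2(M_f)
\]
be the linear span of the first Chern classes of all fiberwise symplectic forms.

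\begin{corollary}\label{cor: smooth criterion}
Suppose $b^+(X)\geq 3$ and $f$ is smoothly isotopic to the identity. Then restriction to a fiber gives an injective map $C(f)\to H^2(X)$.
\end{corollary}

\begin{proof}
An isotopy gives a smooth bundle isomorphism $M_f\cong X\times S^1$. This one isomorphism turns every fiberwise symplectic form into a loop of symplectic forms. By Proposition \ref{prop: loops}, it takes $C(f)$ into the space of classes pulled back from $X$. Restriction to a fiber is injective on that space.
\end{proof}

We also need a criterion for topological isotopy. It rests on the following two theorems about a compact simply connected 4-manifold $V$. The boundary of $V$ need not be connected.
\begin{itemize}
\item (Freedman \cite[Theorem 7.1A]{FQ}.) An $h$-cobordism on $V$ with a product structure over $\partial V$ is homeomorphic to $V\times[0,1]$, relative to $V\cup(\partial V\times[0,1])$.
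\item (Quinn \cite[Theorem 1.4]{Quinn}, with the correction in \cite{GGHKP}; see also Perron \cite{Perron}.) A homeomorphism of $V\times[0,1]$ that is the identity on $(V\times\{0\})\cup(\partial V\times[0,1])$ is isotopic to the identity through such homeomorphisms.
\end{itemize}

\begin{proposition}\label{prop: top criterion}
Let $W$ be an $h$-cobordism between compact simply connected 4-manifolds $V$ and $V'$, with a product structure over $\partial V$. Let $F$ be a homeomorphism of $W$ that is the identity on $\partial V\times[0,1]$ and restricts to homeomorphisms $f$ of $V$ and $f'$ of $V'$. If $f'$ is topologically isotopic to the identity relative to the boundary, then so is $f$.
\end{proposition}

\begin{proof}
Use Freedman's theorem to identify $W$ with $V\times[0,1]$, and hence $V'$ with $V$. Quinn's theorem applies to $F\circ(f^{-1}\times\id)$. Restricting the resulting isotopy to $V\times\{1\}$ shows that $f'\circ f^{-1}$ is isotopic to the identity relative to the boundary.
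\end{proof}

\section{The construction of exotic symplectomorphisms}

We begin with the pieces that will be glued into $T^4$. Let $T^2$ have coordinates $(\theta,x)$, and let $D_R$ be the closed disk of radius $R$ in the $(u,w)$-plane. Fix a small $\delta>0$ and let $\mathcal A=D_{2\delta}\setminus\Int D_\delta$. A \emph{block} is a compact connected symplectic 4-manifold $(P,\tau)$ with a collar of its boundary identified with $T^2\times\mathcal A$, such that $\partial P=T^2\times\partial D_{2\delta}$ and
\[
\tau=d\theta\wedge dx+du\wedge dw\quad\text{on }T^2\times\mathcal A.
\]
We use three kinds of blocks. The first two come from Gompf's symplectic sum \cite{Gompf}, and the third from knot surgery \cite{FS}.

Let $T$ be a symplectic torus of square zero in a closed symplectic 4-manifold $Z$. Rescale the form so that $T$ has area $1$. A neighborhood of $T$ is then a symplectic product of $T^2$ with a disk. Identify an annulus around the center of this disk with $\mathcal A$, preserving orientation and exchanging the inner and outer circles. After changing the area form near this annulus, the exterior $Z\setminus\nu T$ becomes a block.
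\begin{itemize}
\item The \emph{elliptic block} is the exterior of a regular fiber in the rational elliptic surface $E(1)$. It is simply connected.
\item By \cite[\S4 and Theorem 6.2]{Gompf}, there is a closed symplectic 4-manifold $Z_G$ with $\pi_1(Z_G)\cong G$ that contains a symplectic torus $T$ of square zero for which $\pi_1(T)\to\pi_1(Z_G)$ is trivial. The \emph{$G$-block} is the exterior of $T$. If $G$ is trivial, we may take $Z_G=E(1)$.
\item Let $K$ be the square knot. It is slice, and it is fibered with fiber $\Sigma$ of genus $2$. Identify a collar of $\partial\Sigma$ with $\mathcal A$, and extend $du\wedge dw$ to an area form on $\Sigma$. Represent the monodromy by an area-preserving map that is the identity on $\mathcal A$. Then the exterior $E_K$ has a fibration $x:E_K\to S^1$ and a closed 2-form $\sigma$ induced by the area form. The \emph{knot block} is $S^1_\theta\times E_K$ with $\tau=d\theta\wedge dx+\sigma$. On its boundary, the $x$-circle is a meridian of $K$ and $\partial D_{2\delta}$ is a longitude.
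\end{itemize}

Fix a smooth function $\rho:\mathcal A\to[0,1]$ that is $0$ near $\partial D_\delta$ and $1$ near $\partial D_{2\delta}$. We regard it as a function on each block by extending it by zero. For real numbers $A,B$ with $AB>0$, set
\[
\tau_{A,B}=A\,\tau+(B-A)\,\rho\,du\wedge dw .
\]
On the collar this is $A\,d\theta\wedge dx+((1-\rho)A+\rho B)\,du\wedge dw$. So $\tau_{A,B}$ is symplectic, induces the same orientation as $\tau$, and equals $A\,d\theta\wedge dx+B\,du\wedge dw$ near $\partial P$. Note that $\tau_{-A,-B}=-\tau_{A,B}$.

Now we build the manifold. Let $m=k+2$, and let $T^4=\RR^4/\ZZ^4$ have coordinates $(\theta,x,y,z)$. Divide the $z$-circle into consecutive closed arcs $I_{-2},I_{-1},\dots,I_m$ of equal length, and let $z_n$ be the midpoint of $I_n$. We take $\delta$ so small that $6\delta$ is less than the length of these arcs. For $-2\leq n\leq m$, consider the torus
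\[
T_n=\{y=nx,\ z=z_n\}\subset T^4 .
\]
Near $T_n$ we use the coordinates $(\theta,x,u,w)$, where $u=y-nx$ and $w=z-z_n$. They identify a neighborhood $N_n$ of $T_n$ with $T^2\times D_{3\delta}$. The neighborhoods $N_n$ are disjoint. Let $X$ be obtained from $T^4$ by replacing $T^2\times D_{2\delta}\subset N_n$ with a block $P_n$ for each $n$, as follows:
\begin{itemize}
\item $P_{-2}$ is the $G$-block;
\item $P_{-1}$ and $P_0$ are elliptic blocks;
\item $P_1,\dots,P_m$ are knot blocks.
\end{itemize}
We write $Q_n\subset X_n\subset X$ for the parts of $X$ that replace $N_n\subset T^3\times I_n$. Thus $Q_n$ is $P_n$ with a collar added, and
\[
X_n=(T^2\times\Pi)\cup P_n,
\]
where $\Pi=(S^1_u\times I_n)\setminus\Int D_{2\delta}$ is a pair of pants. Finally, let $V=X_{-1}\cup X_0\cup\dots\cup X_m$.

\begin{lemma}\label{lem: topology}
The manifold $V$ is simply connected, $\pi_1(X)\cong G*\ZZ$, and $b^+(X)\geq 3$.
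\end{lemma}

\begin{proof}
We use van Kampen's theorem. For $n=-1,0$, the block $P_n$ is simply connected, so it kills $\pi_1(T_n)$ and the meridian of $T_n$. Hence $\pi_1(X_{-1}\cup X_0)$ is the quotient of $\pi_1(T^3)=\ZZ^3$ by the vectors $(1,0,0)$, $(0,1,-1)$ and $(0,1,0)$. This quotient is trivial.

Any two of the three boundary components of $T^2\times\Pi$ normally generate its fundamental group. Let $n\geq1$, and consider the quotient of $\pi_1(X_n)$ by the normal closure of $\pi_1(X_{n-1}\cap X_n)$. In this quotient, the $\theta$-circle and the meridian of $K$ are trivial. They normally generate $\pi_1(P_n)$, so the images of $\pi_1(P_n)$ and $\pi_1(\partial P_n)$ are trivial. Two boundary components of $T^2\times\Pi$ have now been killed, and therefore the quotient is trivial. By induction on $n$, $V$ is simply connected.

The manifold $X$ is the union of $V$ and $X_{-2}$ along two 3-tori. So $\pi_1(X)\cong H*\ZZ$, where $H$ is the quotient of $\pi_1(X_{-2})$ obtained by killing both boundary components. This kills $\pi_1(T^2\times\Pi)$, so
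\[
H\cong\pi_1(P_{-2})/\langle\!\langle\pi_1(\partial P_{-2})\rangle\!\rangle\cong\pi_1(Z_G)/\langle\!\langle\pi_1(T)\rangle\!\rangle\cong G .
\]

The sum of the Euler characteristic and the signature is additive under gluing along 3-tori. It vanishes for $T^2\times\Pi$, for $T^2\times D^2$ and for the knot block, and it equals $4$ for the elliptic block. For a closed 4-manifold it equals $2-2b_1+2b^+$. Since $b_1(X)=b_1(Z_G)+1$, we get $b^+(X)=b^+(Z_G)+5$.
\end{proof}

Next, we define a family of symplectic forms on $X$. For $s\geq0$, consider the constant form
\[
\omega_s=d\theta\wedge(dx-s\,dy)+(dy+s\,dx)\wedge dz
\]
on $T^4$. It is symplectic, since $\omega_s^2=2(1+s^2)\,d\theta\wedge dx\wedge dy\wedge dz$. The torus $T_n$ has area $A_n=1-ns$. If $A_n\neq0$, put $B_n=(1+s^2)/A_n$. On $N_n$ we have
\begin{align*}
\omega_s&=A_n\,d\theta\wedge dx-s\,d\theta\wedge du+(n+s)\,dx\wedge dw+du\wedge dw\\
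&=A_n\,d\Big(\theta-\frac{(n+s)w}{A_n}\Big)\wedge d\Big(x-\frac{su}{A_n}\Big)+B_n\,du\wedge dw .
\end{align*}
Fix a smooth function $\chi(u,w)$ that is supported in $\Int D_{3\delta}$ and equals $1$ on a neighborhood of $D_{2\delta}$. The map
\[
\Phi_{n,s}(\theta,x,u,w)=\Big(\theta+\chi\,\frac{(n+s)w}{A_n},\ x+\chi\,\frac{su}{A_n},\ u,\ w\Big)
\]
is a diffeomorphism of $N_n$ that is the identity near $\partial N_n$. Near $T^2\times D_{2\delta}$ it satisfies
\[
\Phi_{n,s}^*\omega_s=A_n\,d\theta\wedge dx+B_n\,du\wedge dw .
\]
Call $s\geq0$ \emph{admissible} if $s\notin\{1,\frac12,\dots,\frac1m\}$. In that case $A_nB_n>0$ for every $n$, and we obtain a symplectic form on $X$ by setting
\[
\Omega_s=\begin{cases}
\omega_s&\text{outside }\bigcup_nQ_n,\\
\Phi_{n,s}^*\omega_s&\text{on }Q_n\setminus P_n,\\
\tau_{A_n,B_n}&\text{on }P_n .
\end{cases}
\]
All of these forms induce the same orientation. The form in Theorem \ref{thm: main} will be $\omega=\Omega_0$.

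We can now define the symplectomorphisms. For $1\leq n\leq m$, choose a smooth function $h_n:S^1\to\RR$ that is supported in $\Int I_n$ and equals $1$ on a neighborhood of $[z_n-3\delta,z_n+3\delta]$. Given $a=(a_1,\dots,a_m)\in\ZZ^m$, let $h=\sum_n a_nh_n$ and consider the flow
\[
g_t(\theta,x,y,z)=(\theta,\ x,\ y+t\,h(z),\ z)
\]
on $T^4$. Near each $N_n$ the function $h$ is a constant integer, so $g_1$ is the identity there. Hence $g_1$ extends by the identity over the blocks to a diffeomorphism
\[
f_a:X\to X .
\]
Since $g_1$ preserves $\omega_0=d\theta\wedge dx+dy\wedge dz$, the assignment $a\mapsto f_a$ is a homomorphism $\ZZ^m\to\Symp(X,\Omega_0)$.

\begin{proposition}\label{prop: top trivial}
For every $a\in\ZZ^m$, the map $f_a$ is topologically isotopic to the identity.
\end{proposition}

\begin{proof}
The map $f_a$ is supported in the interior of $V$, so it is enough to find an isotopy of $V$ relative to the boundary.

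Choose a smooth concordance $C\subset S^3\times[0,1]$ from $K$ to the unknot, and let $E_C$ be its exterior. This is a homology cobordism from $E_K$ to the unknot exterior $S^1_x\times D_{2\delta}$. Its side boundary is a product, compatibly with the meridians and longitudes at the two ends. Moreover, the meridian normally generates $\pi_1(E_C)$.

Let $W$ be obtained from $V\times[0,1]$ by replacing $P_n\times[0,1]$ with $S^1_\theta\times E_C$ for $1\leq n\leq m$. It is a cobordism, with a product structure over $\partial V$, from $V$ to
\[
V'=X_{-1}\cup X_0\cup\big(T^3\times(I_1\cup\dots\cup I_m)\big).
\]
By excision, $H_*(W,V;\ZZ)=0$ and $H_*(W,V';\ZZ)=0$. The proof in Lemma \ref{lem: topology} that $V$ is simply connected used only one property of the knot blocks, namely that the $\theta$-circle and the meridian normally generate their fundamental groups. So that proof also shows that $V'$ and $W$ are simply connected. Hence $W$ is an $h$-cobordism.

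The map $f_a\times\id$ is the identity near each $P_n\times[0,1]$. It therefore extends by the identity to a diffeomorphism $F$ of $W$, which fixes $\partial V\times[0,1]$ pointwise. On $V$ it restricts to $f_a$. On $V'$ it is the identity on $X_{-1}\cup X_0$ and equals $g_1$ on the remaining product. The flow $g_t$ gives an isotopy from the identity to $F|_{V'}$ relative to the boundary. Now apply Proposition \ref{prop: top criterion}.
\end{proof}

It remains to study the smooth isotopy class. Fix $a\in\ZZ^m$ and write $M=M_{f_a}$. For admissible $s$ and $t\in\RR$, define
\[
\Omega_s^t=\begin{cases}
g_t^*\omega_s&\text{outside }\bigcup_nQ_n,\\
\Omega_s&\text{on }\bigcup_nQ_n .
\end{cases}
\]
Near each $N_n$ the map $g_t$ is a translation, so $g_t^*\omega_s=\omega_s$ there and the two formulas fit together. Also $\Omega_s^{t+1}=f_a^*\Omega_s^t$. Thus $\{\Omega_s^t\}_{t\in\RR}$ is a fiberwise symplectic form on $M$. We denote its first Chern class by $c(s)\in C(f_a)$.

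To compare these classes, we extend some coordinate functions over the blocks. On each $P_n$, set $z=z_n+\rho w$. This gives a smooth function $z:X\to S^1$ with $z\circ f_a=z$. On a knot block $P_n$, the function $x$ is already defined, and we set $y=nx+\rho u$. Then $x$ and $y$ are smooth circle-valued functions on $X_1\cup\dots\cup X_m$, and
\begin{equation}\label{eq: coordinates}
x\circ f_a=x,\qquad y\circ f_a=y+h(z).
\end{equation}
For $1\leq n\leq m$, choose a smooth function $\psi_n$ of integral $1$ supported in $(z_n-3\delta,z_n+3\delta)$, and put
\[
\beta_n=\psi_n(z)\,(dy-n\,dx)\wedge dz .
\]
This is a closed 2-form on $X$, and $f_a$ is the identity near its support. So it defines a closed 2-form on $M$, which we also call $\beta_n$.

\begin{lemma}\label{lem: jump}
Let $1\leq n\leq m$, and let $s_-<\frac1n<s_+$ be sufficiently close to $\frac1n$. Then
\[
c(s_+)-c(s_-)=8[\beta_n]\in H^2(M).
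\]
In particular, $[\beta_n]\in C(f_a)$.
\end{lemma}

\begin{proof}
Since $f_a$ is the identity on $Q_n$, the mapping torus contains $Q_n\times S^1$. Let $R$ be the kernel of the restriction map
\[
H^2(M)\longrightarrow H^2\big(M\setminus(\Int Q_n\times S^1)\big).
\]
It is the image of $H^2(Q_n\times S^1,\partial Q_n\times S^1)\cong H_3(Q_n\times S^1;\RR)$. A knot exterior has the homology of a circle, so this group is $\RR$. Hence $\dim R\leq1$.

Outside $\Int Q_n$, the formulas for $\Omega_s^t$ define symplectic forms for all $s\in[s_-,s_+]$, including $s=\frac1n$, and these forms depend continuously on $s$. Therefore $c(s_+)-c(s_-)\in R$.

The form $\beta_n$ is the pullback of $\psi_n(z)\,du\wedge dz$ under the map $(y-nx,z)$. In the compactly supported cohomology of the annulus $S^1\times(z_n-3\delta,z_n+3\delta)$, the latter form is cohomologous to a form of integral $1$ supported in $\Int D_{3\delta}$. The map $f_a$ is the identity on the preimage of this annulus, and the preimage of $D_{3\delta}$ is $Q_n$. Hence $[\beta_n]\in R$ as well.

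It is now enough to evaluate both sides on one cycle on which $\beta_n$ is nonzero. Let $\bar S=\{\theta=x=0\}\subset T^4$, oriented by $dy\wedge dz$. It meets each $N_j$ in the disk $\{\mathrm{pt}\}\times D_{3\delta}$. Choose a real 2-chain $S_j$ in $P_j$ with boundary $\{\mathrm{pt}\}\times\partial D_{2\delta}$. For a knot block we take $S_j=\Sigma$. For the other blocks such a chain exists because a symplectic torus is nonzero in real homology, so that its meridian vanishes in the real homology of its exterior. Replacing each disk $\{\mathrm{pt}\}\times D_{2\delta}$ in $\bar S$ by $S_j$ gives a cycle $S$ in the fiber $X$. By the previous paragraph,
\[
\langle[\beta_n],S\rangle=1 .
\]

Let $s$ be admissible, and let $\epsilon_j(s)$ be the sign of $A_j=1-js$. Near $\partial P_j$, the form $\Omega_s$ is compatible with $\epsilon_j(s)J_0$, where $J_0\partial_\theta=\partial_x$ and $J_0\partial_u=\partial_w$. For either sign, $(\partial_\theta,\partial_u)$ is a complex frame there. We compute $\langle c(s),S\rangle$ as a sum of Chern numbers relative to these frames.

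Outside the blocks, $\Omega_s$ agrees with the form on $T^4$ obtained by pulling back $\omega_s$ by all the $\Phi_{j,s}$. That form has $c_1=0$, and for it the frames extend over each $T^2\times D_{2\delta}$. So the part of $S$ outside the blocks contributes zero.

Let $e_j$ be the relative Chern number of $(TP_j,\tau)$ on $S_j$. The form $\tau_{A_j,B_j}$ is joined to $\epsilon_j(s)\tau$ through forms $\tau_{A,B}$ with $AB>0$. Changing the sign of a symplectic form conjugates the complex structure. Therefore
\[
\langle c(s),S\rangle=\sum_{j=-2}^m\epsilon_j(s)\,e_j .
\]
On the knot block $P_n$, the bundle $TP_n|_\Sigma$ is the sum of $T\Sigma$ and its symplectic complement, and the complement is trivialized by $\partial_\theta$. So $e_n$ is the Euler number of $T\Sigma$ relative to $\partial_u$. The field $\partial_u$ extends without zeros over $D_{2\delta}$. Hence $e_n$ is the difference of the Euler characteristics of $\Sigma$ and a disk, which is $-3-1=-4$.

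As $s$ passes from $s_-$ to $s_+$, the sign $\epsilon_n$ changes from $+1$ to $-1$ and the other signs stay the same. Thus $\langle c(s_+)-c(s_-),S\rangle=-2e_n=8$.
\end{proof}

\begin{lemma}\label{lem: relation}
For $2\leq n\leq m-1$, we have
\[
[\beta_{n-1}]-2[\beta_n]+[\beta_{n+1}]=-(a_{n-1}-2a_n+a_{n+1})\,[dt\wedge dz]\in H^2(M).
\]
\end{lemma}

\begin{proof}
Let $I=I_1\cup\dots\cup I_m$. By \eqref{eq: coordinates}, the functions $x$ and $\widehat y=y+t\,h(z)$ descend to circle-valued functions on the part of $M$ where $z\in I$. On the support of $\psi_j$ we have $h=a_j$. So for $1\leq j\leq m$,
\[
\beta_j=(d\widehat y-j\,dx-a_j\,dt)\wedge\psi_j(z)\,dz .
\]
The function $\psi_j-\psi_1$ is the derivative of a function supported in $\Int I$. Hence we may replace $\psi_j$ by $\psi_1$ in this formula without changing the class in $H^2(M)$. The terms containing $d\widehat y$ and $dx$ then cancel in the second difference, which leaves
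\[
-(a_{n-1}-2a_n+a_{n+1})\,dt\wedge\psi_1(z)\,dz .
\]
Finally, $\psi_1(z)\,dz$ is cohomologous to $dz$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $\omega=\Omega_0$ and
\[
\Lambda=\{f_a\mid a\in\ZZ^m,\ a_1=a_2=0\}\subset\Symp(X,\omega).
\]
By Lemma \ref{lem: topology}, we have $\pi_1(X)\cong G*\ZZ$ and $b^+(X)\geq3$. Property (1) is Proposition \ref{prop: top trivial}. Since $m-2=k$, both the isomorphism $\Lambda\cong\ZZ^k$ and property (2) follow once we prove this claim: if $a_1=a_2=0$ and $f_a$ is smoothly isotopic to the identity, then $a=0$.

Suppose $f_a$ is smoothly isotopic to the identity, so that $M\cong X\times S^1$ as a bundle. The circle $\{\theta=x=0,\ y=\frac12\}\subset T^4$ misses every $N_n$. It therefore lies in $X$, and $dz$ has integral $1$ over it. So $[dz]$ is nonzero on the fiber, and the K\"unneth formula gives $[dt\wedge dz]\neq0$ in $H^2(M)$. This class restricts to zero on the fiber. By Corollary \ref{cor: smooth criterion}, it does not lie in $C(f_a)$.

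On the other hand, Lemmas \ref{lem: jump} and \ref{lem: relation} show that
\[
(a_{n-1}-2a_n+a_{n+1})\,[dt\wedge dz]\in C(f_a)\qquad\text{for }2\leq n\leq m-1 .
\]
Hence $a_{n-1}-2a_n+a_{n+1}=0$ for all such $n$. Together with $a_1=a_2=0$, this gives $a=0$.
\end{proof}

\end{document}
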